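\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\Prym}{{\mathbb P}r}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
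\newcommand{\Proof}{\noindent{\sc Proof:} }
\newcommand{\EndProof}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A trichotomy for algebraic integrable systems\\[2mm] of Prym varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Many of the integrable systems which have been solved by algebraic geometry
have a spectral parameter, living on a curve $\Sigma$, and are linearised on
Prym varieties of Galois covers of $\Sigma$. The standard examples are of three
kinds. The variable conjugate to the spectral parameter is additive for the
Hitchin systems and their meromorphic versions \cite{Hi,Bo,Ma}. It is
multiplicative for the Sklyanin systems \cite{HM2,Hu2}. It lies on an elliptic
curve for the moduli of bundles on elliptic surfaces \cite[\S7]{HM}. The purpose
of this paper is to show that, for covers with enough moving branch points,
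these are the only three possibilities. No Lax pair or Lie group is assumed:
we start from a family of abelian varieties with a symplectic form.

Let $W$ be a finite group acting faithfully on a lattice $\chi$ of rank
$v\geq2$, with $V=\chi\otimes\CC$ irreducible. A family $\bS\to U$ of curves
$S_u$ with $W$-action has a family $\Prym\to U$ of generalised Prym varieties
$(J(S_u)\otimes\chi)^W_0$. By a {\em Prym system} we mean such a family, with a
holomorphic symplectic form $\omega$ for which the fibers are Lagrangian. The
Abel map turns $\omega$ into a $V$-valued two-form $\Omega$ on $\bS$.

Hurtubise and Markman \cite{HM} say that the system has {\em rank two} if
$\Omega\wedge\Omega=0$. Assuming this, and some genericity conditions, they show
that $\Omega$ descends to a manifold $X$ of dimension $v+1$, fibered over a fixed
curve $\Sigma=S_u/W$. They propose the rank two condition as an intrinsic way of
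singling out the natural examples. Their $X$, however, is only a germ along a
curve. It is the leaf space of a foliation whose leaves have no evident reason
to be algebraic, and their theorems do not say which $X$ occur. This is the
question we answer.

Our hypothesis on the curves is topological. We say that $S_u$ is
{\em sufficiently ramified} if the elements $w\neq1$ of $W$ with more than
$4|W|$ fixed points generate a subgroup which acts irreducibly on $V$. This
holds, for example, for the smooth cameral curves of the Hitchin system with
poles on $D$, as soon as $\deg K_\Sigma(D)>4$. As a first step we show that the
rank two condition then need not be assumed.

\begin{thm}\label{thm-rigidity}
A Prym system of sufficiently ramified curves has rank two. The family of
quotients $S_u/W$ carries a canonical flat connection, and $\Omega$ vanishes on
the inverse images of its leaves. In particular the quotients are all
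isomorphic to one curve $\Sigma$. A branch point which is not horizontal has
its inertia group generated by a reflection.
\end{thm}

We call the horizontal branch points {\em fixed}, and the others {\em moving}.
The system is {\em mobile} if the curves remain sufficiently ramified when only
the points over moving branch points are counted.

Now suppose that $U$, $\bS$ and $\omega$ are algebraic. A {\em base change} will
mean the replacement of $U$ by a connected variety \'etale over it. We say that
the {\em spectral parameter is algebraic} if, after a base change, the
connection is that of an algebraic isomorphism $\bS/W\cong\Sigma\times U$. This
is automatic if $2g-2+f>0$, where $g$ is the genus of $\Sigma$ and $f$ the
number of fixed branch points.

Let $G$ be a connected one-dimensional algebraic group over $\CC(\Sigma)$. We
think of it as a surface fibered over $\Sigma$, and give it a non-zero
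translation invariant two-form $\vartheta$. Then
$$X_G=\Hom(\chi,G)\longrightarrow\Sigma$$
has dimension $v+1$. It carries an invariant $V^*$-valued two-form $\Omega_G$,
whose value on $e\in\chi$ is the pull-back of $\vartheta$ by evaluation at $e$.
We identify $V^*$ with $V$. Our main result is:

\begin{thm}\label{thm-main}
Let $\Prym\to U$ be a mobile algebraic Prym system. If $g\leq1$, assume that its
spectral parameter is algebraic. After a base change, there are a pair
$(G,\vartheta)$ and a dominant equivariant rational map
$\sigma:\bS\dashrightarrow X_G$ over $\Sigma$ with
$$\Omega=\sigma^*\Omega_G .$$
The pair $(\Sigma,G)$ is one of the following.
\begin{enumerate}
\item {\em (Rational type)} $G=\GG_a$, and $\Sigma$ is arbitrary.
\item {\em (Trigonometric type)} Either $G=\GG_m$ and $g\leq1$; or
$\Sigma=\PP^1$, and $G$ is the norm one torus of a double cover with two or four
branch points.
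\item {\em (Elliptic type)} Either $G$ is a constant elliptic curve and
$g\leq1$; or $\Sigma=\PP^1$, and $G$ is a rational elliptic surface or an
elliptic K3 surface.
\end{enumerate}
In cases 2 and 3, $\vartheta^{-1}$ is a regular Poisson structure on the
N\'eron model of $G$.
\end{thm}

The form $\Omega$ determines $\omega$, up to a two-form pulled back from $U$.
The curves $\sigma(S_u)$ make up a family, of the largest possible dimension, of
invariant curves in $X_G$ with fixed polar parts. In section \ref{sec-converse}
we construct such families and obtain integrable systems from them. We thus have
a correspondence
$$
\begin{pmatrix}\text{mobile algebraic systems}\\ \text{of Pryms over }\Sigma\end{pmatrix}
\ \leftrightarrow\
\begin{pmatrix}\text{one-dimensional groups over }\CC(\Sigma),\\
\text{with a two-form and a family of curves}\end{pmatrix}.
$$
The theorem is birational. Nothing is assumed about singular fibers, about
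completeness of the base, or about the growth of $\omega$ at infinity. In this
respect it resembles the trichotomy of Belavin and Drinfeld \cite{BD} for
classical $r$-matrices. It has the following consequences. The first is an
intrinsic characterization of the systems of Hitchin type.

\begin{cor}\label{cor-hitchin}
Consider a mobile algebraic Prym system with $g\geq2$. After a base change,
there are an effective divisor $D$ on $\Sigma$ and an algebraic family of
equivariant maps $\lambda_u:S_u\to K_\Sigma(D)\otimes V$ over $\Sigma$, such that
$\Omega=d\lambda$. If $W$ is a Weyl group, a dense open subset of $U$ is immersed
in the base of the Hitchin system with poles on $D$, and $S_u$ is the
normalization of the corresponding cameral curve.
\end{cor}

\begin{cor}\label{cor-compact}
In Theorem \ref{thm-main}, suppose that $\omega$ is holomorphic on a smooth
projective model of $\Prym$. Then $G$ is an elliptic K3 surface or a product of
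two elliptic curves.
\end{cor}

The rank two condition was introduced, for Jacobians, in \cite{Hu1}. For
certain compact fibrations by Jacobians, Markushevich \cite{Mk} and Sawon
\cite{Sa} recover a K3 surface; Sawon does so by proving the rank two condition
and the algebraicity of the leaves. Their arguments depend on the compactness
of the total space. The construction of a symplectic form from a differential
$\lambda$ with holomorphic derivatives is well known \cite{KP}, and Corollary
\ref{cor-hitchin} is a converse to it.

Section \ref{sec-prym} recalls the relation between $\omega$ and $\Omega$.
Theorem \ref{thm-rigidity} is proven in sections \ref{sec-forms} and
\ref{sec-rigidity}, from the cubic condition of Donagi and Markman \cite{DM} and
Butler's estimates for kernel bundles \cite{Bu}. Theorem \ref{thm-main} is proven
in section \ref{sec-groups}. The group $G$ is found in the Albanese variety of
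the generic fiber of $\bS\to\Sigma$. The main point is that its Lie algebra is
too negative, along the curves $S_u$, for it to have dimension greater than one.
Section \ref{sec-examples} contains the corollaries, and an example which shows
that some ramification hypothesis is necessary. We do not treat the case $v=1$,
nor systems with $g\leq1$ whose spectral parameter is transcendental.

\section{Prym varieties}\label{sec-prym}

\subsection{Definitions}

The following notation is used throughout.
\begin{trivlist}
\item[-] $(\ ,\ )$ is an invariant symmetric bilinear form on $V$, positive
definite on $\chi$. It identifies $V^*$ with $V$. Note that $V^W=0$.
\item[-] $\bS\to U$ is a smooth proper family of connected curves over a smooth
connected base. The group $W$ acts faithfully on each fiber.
\item[-] $q:\bS\to\cC=\bS/W$ is the quotient. The fibers of $\cC\to U$ have
genus $g$.
\item[-] $Pr_u$ is the identity component of $(J(S_u)\otimes\chi)^W$.
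\item[-] $H_u=H^0(S_u,K_{S_u}\otimes V)^W$. Its dimension is that of $Pr_u$.
\end{trivlist}
Subtracting from $\omega$ a closed form pulled back from $U$, we always arrange
that the zero section is Lagrangian.

\medskip\noindent
{\sc Remark:} An algebraic Lagrangian fibration acquires a section after a base
change, and a symplectic form can be pulled back by an isogeny. Our results
therefore apply to torsors under families which are only isogenous to $\Prym$.

\subsection{Symplectic structures}

Let $\Omega$ be an invariant holomorphic $V$-valued two-form on $\bS$. Contracting
it with local lifts of $t\in T_uU$ and restricting to $S_u$, we get a map
$$\iota:T_uU\longrightarrow H_u .$$
This map determines $\Omega$. Indeed, if $\iota=0$, then $\Omega$ is a section of
$\Lambda^2T^*U\otimes V$. It is constant on the curves and invariant, hence zero.

For $e\in\chi$, define the Abel map
$$A_e:\bS\to\Prym,\qquad A_e(p)=N\sum_{w\in W}\cO(wp)\otimes we .$$
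The sum has degree $\sum we=0$, and the integer $N>0$ is chosen so that we land
in the identity component. The following is a version of the results of
\cite[\S\S2.2, 5.3]{HM}.

\begin{prop}\label{prop-dictionary}
The formula $\Omega(e)=A_e^*\omega$ gives a bijection between Prym systems on
$\Prym\to U$ and closed invariant $V$-valued two-forms on $\bS$ for which $\iota$
is everywhere an isomorphism. For an algebraic family, $\omega$ is algebraic if
and only if $\Omega$ is.
\end{prop}

\Proof The pull-back of $\omega$ by a sum of maps over $U$ is the sum of the
pull-backs. This is \cite[Lemma 2.2]{HM}, applied to the two projections of
$\Prym\times_U\Prym$. So $\Omega(e)$ is additive in $e$. It is invariant because
$A_e(wp)=A_{w^{-1}e}(p)$. The averaging map $J(S_u)\otimes\chi\to Pr_u$ is onto,
so the differences of points on the curves $A_e(S_u)$ generate $Pr_u$. Hence
pull-back $H^0(Pr_u,T^*Pr_u)\to H_u$ is injective, and therefore bijective. The
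map $\iota$ is its composite with the isomorphism given by $\omega$.

Conversely, given $\Omega$, the map $\iota$ identifies the Lie algebra of $\Prym$
with $T^*U$. Since $\Omega$ is closed, the periods of $\iota$ over locally
constant cycles are closed one-forms on $U$. The period lattice in $T^*U$ is
thus Lagrangian, and the canonical form of $T^*U$ descends to the required
$\omega$. Finally, for suitable $e_i$ the map
$\sum A_{e_i}:\bS\times_U\dots\times_U\bS\to\Prym$ is onto, and it pulls $\omega$
back to $\sum pr_i^*\Omega(e_i)$. So $\omega$ is algebraic if $\Omega$ is.
\EndProof

\section{Invariant forms}\label{sec-forms}

In this section we fix one sufficiently ramified curve $q:S\to C$. Let $B$ be
its reduced branch divisor, and $\cR$ the set of elements $w\neq1$ with more than
$4|W|$ fixed points.

\subsection{Slopes}

We write $\mu_{\min}$ and $\mu_{\max}$ for the extreme Harder--Narasimhan slopes
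of a vector bundle. They are additive under tensor products, and are multiplied
by the degree under finite pull-backs. There is no non-zero map $\cF\to\cF'$ if
$\mu_{\min}(\cF)>\mu_{\max}(\cF')$. In particular $H^1(\cF)=0$ if
$\mu_{\min}(\cF)>2g-2$. Set
$$\cN=(q_*\cO_S\otimes V)^W,\qquad \cE=(q_*K_S\otimes V)^W=\cN^*\otimes K_C,$$
$$Q=(q_*K_S^2)^W=K_C^2(B),\qquad H=H^0(\cE).$$
The form on $V$ gives a pairing $\langle\ ,\ \rangle:\cE\otimes\cE\to Q$, which is
non-degenerate off $B$.

Let $p$ lie over $b\in B$, with stabiliser $I$ of order $m$. Choose coordinates
with $x=z^m$, and a basis $v_i$ of eigenvectors of $I$. Then $\cE$ has a local
basis
\begin{equation}\label{eq-basis}
z^{k_i}\frac{dz}{z}\otimes v_i,\qquad 1\leq k_i\leq m,
\end{equation}
where $k_i=m$ exactly when $v_i$ is fixed. The bundle $Q$ is generated by
$z^m(dz/z)^2$. It follows that the pairing has rank
$\operatorname{codim}V^I\geq1$ at $b$, and so is surjective. The rank is one
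precisely when $I$ is generated by a reflection. We then call $b$ a
{\em reflection point}. At such a point the pairing is the square of a linear
form $\ell_b$ on $\cE_b$. Up to scale, $\ell_b(t)$ is the value of the one-form
$t$ at $p$, which lies in the $(-1)$-eigenline of the reflection.

Let $\cK$ be the kernel of the pairing, and define
$$\rho:\cE^{\otimes3}\to\cE\otimes Q,\qquad
\rho(t\otimes a\otimes c)=t\otimes\langle a,c\rangle-a\otimes\langle t,c\rangle .$$
We need to bound the slopes of $\cE$, $\cK$ and $\ker\rho$. The first lemma adapts
the count of ramification points in \cite[\S4.2]{HM}.

\begin{lemma}\label{lemma-count}
Let $Z$ be a vector space, with subspaces $Z_w$, $w\in\cR$, whose intersection is
zero. Let $\cF$ be a bundle on $C$ such that $q^*\cF$ is a subsheaf of
$Z\otimes\cO_S$, whose sections take values in $Z_w$ at the fixed points of $w$.
Then $\mu_{\max}(\cF)<-4$.
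\end{lemma}

\Proof The sheaf $q^*\cF$ injects into
$\bigoplus_w(Z/Z_w)\otimes\cO_S(-{\rm Fix}(w))$, which is a sum of line bundles of
degree less than $-4|W|$.
\EndProof

We view tensors as multilinear forms on $V$. For $y\in V$ put
$$y^\sharp(t,a,c)=(y,t)(a,c)-(y,a)(t,c).$$
Let $L_2\subset V^{\otimes2}$ be the line spanned by $(\ ,\ )$, and let
$L_3\subset V^{\otimes3}$ be the space of all the $y^\sharp$.

\begin{lemma}\label{lemma-linear}
For $k=2,3$ we have $\bigcap_{w\in\cR}\big(L_k+(V^w)^{\otimes k}\big)=L_k$.
\end{lemma}

\Proof Let $N_w=(V^w)^\perp=(1-w)V$. Join distinct $w,w'\in\cR$ by an edge if
$N_w$ and $N_{w'}$ are not orthogonal. This graph is connected. For the span of
the $N_w$ over one component is preserved by the elements of that component,
and is fixed pointwise by the other elements of $\cR$. It is therefore all of
$V$, and there are no other elements.

Suppose that $\tau=l_w+\tau_w$ for each $w$, with $l_w\in L_k$ and
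$\tau_w\in(V^w)^{\otimes k}$. Let $w,w'$ be joined. Then $l_w-l_{w'}$ vanishes as
soon as one argument lies in $N_w$ and another in $N_{w'}$. The spaces $N_w$ and
$N_{w'}$ are not one and the same line, since $w$ and $w'$ would then be the same
reflection. So we can choose independent vectors $\nu\in N_w$, $\nu'\in N_{w'}$
with $(\nu,\nu')\neq0$. For $k=2$, evaluation on $(\nu,\nu')$ gives $l_w=l_{w'}$.
For $k=3$, write $l_w-l_{w'}=y^\sharp$. Taking $(t,c)=(\nu,\nu')$ and
$(\nu',\nu)$, we get
$$(\nu,\nu')\,y=(y,\nu)\,\nu'=(y,\nu')\,\nu ,$$
and so $y=0$. Thus $l_w$ does not depend on $w$. Neither then does $\tau_w$,
which lies in $(\bigcap_wV^w)^{\otimes k}=0$.
\EndProof

\begin{prop}\label{prop-slopes}
We have
$$\mu_{\min}(\cE)>2g+2,\qquad\mu_{\min}(\cK)>4g,\qquad\mu_{\min}(\ker\rho)>6g-2 .$$
\end{prop}

\Proof Sections of $q^*\cN$ take values in $V^w$ at the fixed points of $w$.
Lemma \ref{lemma-count} gives $\mu_{\max}(\cN)<-4$, which is the first inequality.
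The kernels $\cK$ and $\ker\rho$ are subbundles of $\cE^{\otimes2}$ and
$\cE^{\otimes3}$. Hence $\cK^*\otimes K_C^2$ and $(\ker\rho)^*\otimes K_C^3$ are
torsion free quotients of $\cN^{\otimes k}$, for $k=2$ and $3$ respectively. Their
pull-backs to $S$ are the images of
$$q^*\cN^{\otimes k}\longrightarrow(V^{\otimes k}/L_k)\otimes\cO_S ,$$
as one sees at the generic point. By Lemma \ref{lemma-linear}, we may apply Lemma
\ref{lemma-count} with $Z_w$ the image of $(V^w)^{\otimes k}$.
\EndProof

In particular $\cE$ is generated by its sections. Define $\cM$ by
$$0\to\cM\to H\otimes\cO_C\to\cE\to0 .$$
Butler \cite[Corollary 1.3]{Bu} shows that the kernel bundle of any bundle with
$\mu_{\min}\geq2g$ satisfies
\begin{equation}\label{eq-butler}
\mu_{\min}(\cM)\geq-2 .
\end{equation}
(For $g=0$ it is a sum of copies of $\cO(-1)$.) It follows that $H^1$ vanishes
for each of
\begin{equation}\label{eq-vanishing}
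\cM\otimes\cE,\quad\cM\otimes\cE^{\otimes2},\quad\cM^{\otimes2}\otimes\cE,\quad
\cM\otimes\cK,\quad\cE^{\otimes3},\quad\ker\rho ,
\end{equation}
and so also for the quotients $\cM\otimes Q$ and $\operatorname{im}\rho$.

\subsection{The cubic condition}

\begin{prop}\label{prop-cubic}
Let $\kappa$ be a linear form on $H\otimes H^0(Q)$ such that
\begin{equation}\label{eq-cubic}
\kappa(t\otimes\langle a,c\rangle)=\kappa(a\otimes\langle t,c\rangle)
\qquad\text{for all }t,a,c\in H .
\end{equation}
Then there are unique vectors $\xi_b\in Q_b^*=T_bC$, one for each reflection
point, with
$$\kappa(t\otimes h)=\sum_b\ell_b(t)\,\xi_b(h(b)).$$
\end{prop}

\Proof By (\ref{eq-vanishing}), both maps in
$$H^0(\cM\otimes\cE)\otimes H\to H^0(\cM\otimes\cE\otimes\cE)\to H^0(\cM\otimes Q)$$
are onto. So the subspace $H^0(\cM\otimes Q)$ of $H\otimes H^0(Q)$ is spanned by
the elements $\sum_i t_i\otimes\langle a,c_i\rangle$ for which
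$\sum_it_i\otimes c_i$ vanishes in $H^0(\cE\otimes\cE)$. On such an element,
$\kappa$ takes the value $\kappa(a\otimes\sum_i\langle t_i,c_i\rangle)=0$. As
$H^1(\cM\otimes Q)=0$, the form $\kappa$ descends to $H^0(\cE\otimes Q)$.

Again by (\ref{eq-vanishing}), the maps
$H^{\otimes3}\to H^0(\cE^{\otimes3})\to H^0(\operatorname{im}\rho)$ are onto. So
(\ref{eq-cubic}) says that $\kappa$ vanishes on $H^0(\operatorname{im}\rho)$. As
$H^1(\operatorname{im}\rho)=0$, it comes from a unique linear form on
$H^0(\operatorname{coker}\rho)$.

It remains to find the cokernel. At a point where the pairing has rank at least
two, $\rho$ is onto: given $t$ in the fiber, choose $c$ and $a$ with
$\langle t,c\rangle=0$ and $\langle a,c\rangle\neq0$. At a reflection point, choose
an orthogonal local basis $\epsilon_1,\dots,\epsilon_v$ of $\cE$ and a
trivialisation of $Q$ with $\langle\epsilon_1,\epsilon_1\rangle=1$ and
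$\langle\epsilon_i,\epsilon_i\rangle=x$ for $i>1$. For such $i$,
$$\rho(\epsilon_i\otimes\epsilon_1\otimes\epsilon_1)=\epsilon_i,\qquad
\rho(\epsilon_1\otimes\epsilon_i\otimes\epsilon_i)=x\,\epsilon_1 ,$$
while $\ell_b\circ\rho=0$. So the cokernel has length one there, and is detected
by $\ell_b$.
\EndProof

\section{Rigidity}\label{sec-rigidity}

We now prove Theorem \ref{thm-rigidity}. Fix $u$, write $S=S_u$, and use $\iota$ to
identify $T_uU$ with $H$.

\medskip\noindent
\underline{Step I}: {\em The connection.} Let
$$\kappa(t)\in H^1(S,T_S)^W=H^1(C,T_C(-B))=H^0(Q)^*$$
be the Kodaira--Spencer class of $t\in H$. If $t_i$ and $a_i$ are local lifts of
$t$ and $a$ along $S$, then
$$\Omega(t_i,a_i)-\Omega(t_j,a_j)=t(a_i-a_j)-a(t_i-t_j).$$
Hence $\kappa(t)\cdot a=\kappa(a)\cdot t$ in $H^1(S,\cO_S\otimes V)$. Pairing with
$c\in H$ gives (\ref{eq-cubic}); this is the cubic condition of \cite{DM}. By
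Proposition \ref{prop-cubic}, $\kappa(t)$ is the image of $(\ell_b(t)\xi_b)_b$ under
the coboundary
$$\bigoplus_{b\in B}T_bC\longrightarrow H^1(C,T_C(-B)).$$
Here the components at points other than reflection points are zero.

The class $\kappa(t)$ is represented by the differences of local lifts of $t$ to
$\cC$ which are tangent to the branch divisor. We can therefore correct these
lifts by vertical fields, with values $\ell_b(t)\xi_b$ on $B$, so that they glue.
(This fixes our sign convention for $\kappa$.) The result is a global lift
$\tilde t\in H^0(C,T\cC|_C)$. It is unique: we have $\deg B>8$, so that
$H^0(T_C(-B))=0$. The $\xi_b$ depend holomorphically on $u$, being the unique
solution of a holomorphic family of linear equations. The lifts $\tilde t$ thus
define a holomorphic connection on $\cC\to U$. All branch points other than
reflection points are horizontal.

\medskip\noindent
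\underline{Step II}: {\em Rank two.} Lift $\tilde t$ to an invariant meromorphic
section of $T\bS|_S$. Near a ramification point $p$, choose coordinates $(u,z)$ on
$\bS$ such that $q$ is given by $x=z^m$. Then
$$\tilde t=\partial_t+f_t(x)\,\partial_x=\partial_t+\frac{f_t(z^m)}{mz^{m-1}}\,\partial_z .$$
This is holomorphic unless $p$ lies over a reflection point. In that case $m=2$
and $f_t(0)=\xi_b\ell_b(t)$. The function $\Omega(\tilde t,\tilde a)$ then has at
most a simple pole at $p$. Its residue is proportional to
$\ell_b(a)\,t(p)-\ell_b(t)\,a(p)$, which is zero. So $\Omega(\tilde t,\tilde a)$ is
a holomorphic equivariant map $S\to V$, and vanishes.

Off the ramification divisor, $\Omega$ therefore vanishes on the horizontal
hyperplanes. All its components are divisible by the same one-form, and
$\Omega\wedge\Omega=0$.

\medskip\noindent
\underline{Step III}: {\em Flatness.} Let $R(t,a)\in H^0(C,T_C)$ be the curvature.
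Evaluating $d\Omega=0$ on three horizontal fields, at a point of $S$ over
$x\notin B$, we get the identity in $V$
$$t(R(a,c))+a(R(c,t))+c(R(t,a))=0 .$$
Suppose that $t(x)=0$. Since $v\geq2$ and $\cE$ is generated by its sections, we
can choose $c$ with $c(x)\notin\CC\,a(x)$. It follows that $R(t,a)$ vanishes at $x$.
Thus $R:\Lambda^2H\otimes\cO_C\to T_C$ factors through $\Lambda^2\cE$. But
$\mu_{\min}(\Lambda^2\cE)>4g+4>\deg T_C$, and so $R=0$.
\EndProof

\noindent
{\sc Remark:} Mark the quotient curves by the $f$ fixed branch points. They form
an analytically locally trivial family. If $2g-2+f>0$, the marked curve has
finitely many automorphisms, so an algebraic family of this kind is trivial
after a base change. There is also only one connection which preserves the
marking. The spectral parameter is then algebraic, as claimed in the
introduction.

\section{From integrable systems to algebraic groups}\label{sec-groups}

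We turn to Theorem \ref{thm-main}. After a base change we have
$\cC=\Sigma\times U$, with the product connection. We may also assume that the
branch divisor is the disjoint union of the graphs of maps $b_j:U\to\Sigma$, each
either constant or a submersion. By Step I above, for a moving branch point,
\begin{equation}\label{eq-velocity}
db_j=c_j\,\ell_{b_j}\quad\text{on }T_uU=H,\qquad c_j\neq0 .
\end{equation}

Let $F=\CC(\Sigma)$, and fix a non-constant $x\in F$. Let $Y$ be the generic fiber
of $\bS\to\Sigma$. It is a smooth variety over $F$. We write $d'$ for the
differential relative to $\Sigma$. Since $\Omega$ is closed and vanishes on the
fibers over $\Sigma$, we have
$$\Omega=\eta\wedge dx,\qquad\eta\in H^0(Y,\Omega^1_{Y/F}\otimes V)^W,\qquad d'\eta=0 .$$
Here $\eta(\tilde t)\,dx=\iota(t)$. As $\cE$ is generated by its sections, the $v$
components of $\eta$ are generically independent. The problem is to determine the
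periods of $\eta$.

\subsection{The Albanese variety}

A smooth connected complex variety has a universal map to a torsor under a
semi-abelian variety, its {\em Albanese variety}. This map induces an isomorphism
on rational first homology \cite{Se,Ii}.

The variety $Y$ need not be geometrically connected. Let $F'$ be the algebraic
closure of $F$ in $\CC(\bS)$. Then $F'/F$ is Galois, with group $W/W_0$, and the
normal subgroup $W_0$ is the stabiliser of each geometric component of $Y$. The
ramification divisor over a moving branch point dominates $\Sigma$. Some
reflection thus has a fixed point on $Y$, so that $W_0\neq1$. Since $V$ is faithful
and irreducible, $V^{W_0}=0$.

The product of the Albanese varieties of the geometric components of $Y$
descends to a semi-abelian variety ${\rm Alb}$ over $F$, with an action of $W$. Put
$$G=({\rm Alb}\otimes\chi)^W_0 .$$
For $e\in\chi$ and $p\in Y$, the zero-cycle $\sum_w[wp]\otimes we$ has degree zero
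on each geometric component, because $V^{W_0}=0$. A fixed positive multiple of
it defines a morphism $\sigma_e:Y\to G$ over $F$. Together these give an
equivariant morphism
$$\sigma:Y\longrightarrow\Hom(\chi,G).$$
Embedding $\bar F$ in $\CC$, we have $H_1(G,\QQ)=(H_1(Y,\QQ)\otimes\chi)^W$. On
homology, $\sigma_e$ is a multiple of $\gamma\mapsto\sum_ww\gamma\otimes we$. So the
images of the $\sigma_e$ span $H_1(G,\QQ)$. An invariant one-form on a semi-abelian
variety is determined by its periods. We conclude that
\begin{equation}\label{eq-generates}
\sigma^*\theta\neq0\quad\text{for every non-zero invariant one-form $\theta$ on $G$.}
\end{equation}

Suppose first that $G=0$. Then $(H^1_{dR}(Y/F)\otimes V)^W=0$, so $\eta$ is the
differential of a regular function $Y\to V$. By averaging we can take this function
to be equivariant. We now replace $G$ by $\GG_a$, with coordinate $y$, take for
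$\sigma$ this function, and put $\vartheta=dy\wedge dx$. Then
$\Omega=\sigma^*\Omega_G$, and the system is of rational type.

From now on we assume that $G\neq0$.

\subsection{The dimension of $G$}

The key to the theorem is the following.

\begin{prop}\label{prop-key}
There is an element $\Phi\in\Lie G$ such that $d'\sigma=\Phi\otimes\eta$. Consequently
$\dim G=1$.
\end{prop}

\Proof \underline{Step I}: {\em Extension of $\sigma$.} Choose a finite Galois cover
$r:\Sigma_1\to\Sigma$ over which the toric part of $G$ splits and its abelian
quotient has semi-stable reduction. We also require that the ramification index
of $r$ over each fixed branch point be divisible by $|W|$.

Let $\cG_1\to\Sigma_1$ be the N\'eron model of $G$, locally of finite type
\cite[\S10.1]{BLR}, and let $\fg$ be its Lie algebra. The model is an extension of
the N\'eron model of the abelian quotient by that of a split torus. So $\fg$ is an
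extension of the dual of a Hodge bundle by a trivial bundle. This Hodge bundle is
a summand of the Hodge bundle of a family of curves, and is nef by \cite{Fu}. Hence
\begin{equation}\label{eq-negative}
\mu_{\max}(\fg)\leq0 .
\end{equation}

Shrink $U$, keeping the same $G$ and $\sigma$, so that the moving branch points avoid
the branch locus of $r$. Let $\bS_1$ be the normalization of
$\bS\times_\Sigma\Sigma_1$. By Abhyankar's lemma it is a $W$-cover of
$\Sigma_1\times U$ which is ramified only over the moving branch points. There it has
the local equation $x_1=b_j(u)+z^2$, in a local coordinate $x_1$, with $db_j\neq0$.
So $\bS_1$ is smooth over $\Sigma_1$, as well as over $U$. By the N\'eron mapping
property, $\sigma$ extends to an equivariant morphism $\bS_1\to\Hom(\chi,\cG_1)$.

\medskip\noindent
\underline{Step II}: {\em $d'\sigma$ factors through $\eta$.} Let $S_1$ be the fiber of
$\bS_1$ over a point $u$. We use the same letters for bundles on $\Sigma$ or $\Sigma_1$
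and for their pull-backs to $S_1$. On each component of $S_1$ we divide all degrees by
the degree of that component over $\Sigma$. The inequalities (\ref{eq-butler}) and
(\ref{eq-negative}) then remain valid.

Let $\cT$ be the restriction of $T_{\bS_1/\Sigma_1}$ to $S_1$. Projection to $U$ embeds
$\cT$ in $H\otimes\cO_{S_1}$. By the local equation, the image consists of the
sections on which $db_j$ vanishes at each ramification point over $b_j$. By
(\ref{eq-velocity}), it contains $\cM$:
$$\cM\subset\cT\subset H\otimes\cO_{S_1}.$$
Let $\psi:\cM\to\fg\otimes V$ be the restriction of $d'\sigma:\cT\to\fg\otimes V$.

Let $\cR'$ be the set of reflections with more than $4|W|$ fixed points on $S_u$ over
moving branch points. By mobility, it generates a subgroup acting irreducibly on
$V$. For $s\in\cR'$, let $D_s\subset S_1$ be the inverse image of these fixed points.
It is a reduced divisor, fixed pointwise by $s$, whose normalised degree exceeds $4$
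on each component. Since $\psi$ is equivariant, $(1-s)\psi$ vanishes on $D_s$. It is
therefore a map
$$\cM\longrightarrow\fg\otimes V(-D_s).$$
The source has $\mu_{\min}\geq-2$ and the target has $\mu_{\max}<-4$, so this map is
zero. The elements of $\cR'$ have no common fixed vector in $V$. Hence $\psi=0$.

\medskip\noindent
\underline{Step III}: {\em The factor is a scalar.} By Step II, $d'\sigma$ is defined on
$\cT/\cM$. This is the subsheaf of $\cE$ cut out by the vanishing of $\ell_{b_j}$ at the
ramification points over the moving $b_j$. View it as a sheaf of $V$-valued
one-forms. The basis (\ref{eq-basis}) shows that it contains $K_\Sigma\otimes V$, with
equality away from the fixed branch points. Restricting $d'\sigma$ to this subsheaf,
we obtain an equivariant section
$$\Phi_u\in H^0(S_1,\,T_\Sigma\otimes\fg\otimes\End V),\qquad
d'\sigma(\tilde t)=\Phi_u\cdot\iota(t).$$
For $s\in\cR'$, the commutator $[s,\Phi_u]$ vanishes on $D_s$. But
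$\mu_{\max}(T_\Sigma\otimes\fg(-D_s))<2-4<0$, so it vanishes identically. By Schur's
lemma, $\Phi_u$ is a section of $T_\Sigma\otimes\fg$ times the identity of $V$.

\medskip\noindent
\underline{Step IV}: {\em The scalar is constant along $Y$.} Step III applies to every
$u$. Trivialising $T_\Sigma$ by $\partial_x$, we get $d'\sigma=\Phi\otimes\eta$, where $\Phi$
is a rational function on $Y$ with values in $\Lie G$. It is defined over $F$ and
$W$-invariant, because it is determined by $d'\sigma$ and $\eta$. Both of these forms are
closed, so $d'\Phi\wedge\eta=0$. As $\eta$ has $v\geq2$ independent components,
$d'\Phi=0$. The coordinates of $\Phi$ thus lie in $(F')^W=F$.

Finally, an invariant one-form $\theta$ with $\theta(\Phi)=0$ has $\sigma^*\theta=0$. By
(\ref{eq-generates}), $\Phi$ spans $\Lie G$.
\EndProof

\subsection{The list}

We complete the proof of Theorem \ref{thm-main}. Let $\theta$ be the invariant form with
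$\theta(\Phi)=1$, and put $\vartheta=\theta\wedge dx$. Then
$\sigma^*\Omega_G=\eta\wedge dx=\Omega$. In all three types, $\sigma$ is dominant because
the components of $\eta$ are independent.

Step III shows that $\vartheta^{-1}$ is a regular section of $T_\Sigma\otimes\fg$ on
$\Sigma_1$. The N\'eron model $\cG$ of $G$ over $\Sigma$ is the fixed locus of the Galois
group on the Weil restriction of $\cG_1$, since this locus is smooth and has the
N\'eron mapping property (see \cite{Ed}). So $\Lie\cG$ is the invariant part of
$r_*\fg$. Writing $\Lie\cG=L^{-1}$, we get
$$0\neq\vartheta^{-1}\in H^0(\Sigma,T_\Sigma\otimes L^{-1}).$$

If $G$ is a torus, it is the norm one torus of a double cover of $\Sigma$, possibly
split. The algebra of this cover is $\cO\oplus L^{-1}$, and it has $2\deg L$ branch
points. If $G$ is an elliptic curve, its minimal Weierstrass equation has
coefficients in $L^4$ and $L^6$. In both cases $\deg L\geq0$, and $G$ is constant if $L$
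is trivial. The existence of $\vartheta^{-1}$ leaves two possibilities. Either $g=1$ and
$L$ is trivial, or $g=0$ and $\deg L\leq2$. For elliptic curves over $\PP^1$, the degrees
one and two give the rational and the K3 surfaces.
\EndProof

\noindent
{\sc Remark:} The type is an invariant of the system. For $0\neq e\in\chi$, the periods
of $\eta(e)$ on a component of a general fiber of $\bS\to\Sigma$ form a group of rank
$0$, $1$ or $2$, according as the type is rational, trigonometric or elliptic.

\section{From algebraic groups to integrable systems}\label{sec-converse}

We now describe the families of curves which appear in Theorem \ref{thm-main}. Fix
$(\Sigma,G,\vartheta)$.

\begin{defi}
{\rm
An {\em isopolar family} is an algebraic family of $W$-covers $\bS\to\Sigma\times Z$, with
an equivariant map $\sigma$ to $X_G$ defined over a dense open subset of $\Sigma$, such
that $\sigma^*\Omega_G$ is holomorphic on all of $\bS$. It is {\em universal} if the map
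$\iota:T_zZ\to H_z$ of this two-form is everywhere an isomorphism.
}
\end{defi}

Here $\iota(t)=\vartheta(\partial_t\sigma)$, the derivative being taken over a fixed point of
$\Sigma$. For $G=\GG_a$, the definition asks that the derivatives of the meromorphic
differential $\lambda=\sigma\,dx$ be holomorphic. In general, $\iota(t)$ is the variation of
the curve $\sigma(S_z)$ in $X_G$. The curves of an isopolar family therefore depend on at
most $\dim H_z$ parameters, and a universal family attains this bound.

Theorem \ref{thm-main} says that the systems it covers come from universal isopolar
families. Conversely, by Proposition \ref{prop-dictionary}, every universal isopolar
family defines an algebraic Prym system. Such families are easy to produce. The next
proposition is the variant of \cite[Theorem 1.3]{HM} in which the curves are only
immersed.

Let $\cG\to\Sigma$ be a smooth separated group scheme extending $G$, on which
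$\vartheta^{-1}$ is regular. Let $D\subset\Sigma$ be the divisor of zeroes of $\vartheta^{-1}$,
so that $\Lie\cG=K_\Sigma(D)$. For the rational type we can take $\cG=K_\Sigma(D)$, with any
$D\geq0$. For the other types we can take the N\'eron model.

\begin{prop}\label{prop-converse}
Let $S\to\Sigma$ be a connected $W$-cover, unramified over $D$, whose inertia groups are
generated by reflections. Let $\sigma:S\to\Hom(\chi,\cG)$ be an equivariant immersion over
$\Sigma$, not necessarily injective. Then $(S,\sigma)$ belongs to a universal isopolar
family.
\end{prop}

\Proof Let $n$ be the number of branch points. The covers near $S$ form an algebraic
family over a smooth variety of dimension $n$, with the branch points as local
coordinates. After an \'etale base change, their restrictions to $D$ are identified with
that of $S$. Let $Z$ be the space of pairs $(S',\sigma')$, where $S'$ is in this family and
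$\sigma'$ is an equivariant map over $\Sigma$ which agrees with $\sigma$ over $D$.

For a fixed cover, the deformations and obstructions of $\sigma$ lie in $H^0$ and $H^1$ of
$\Lie\cG(-D)\otimes\cN=K_\Sigma\otimes\cN$. This is a subsheaf of colength $n$ in $\cE$. Also
$H^1(\cE)=H^0(\cN)^*=0$. The usual estimate for spaces of maps \cite[II.1.7]{Ko}, applied to
invariant parts, gives
$$\dim_{(S,\sigma)}Z\ \geq\ n+h^0(K_\Sigma\otimes\cN)-h^1(K_\Sigma\otimes\cN)=h^0(\cE).$$

Let $t$ be a Zariski tangent vector to $Z$. Then $\vartheta(\partial_t\sigma)$ is a section of
$q^*K_\Sigma\otimes V$ with at most simple poles at the ramification points, that is, an
element of $H^0(\cE)$. Its value at a point $p$ over $b_j$ is a non-zero multiple of
$db_j(t)\,d\sigma(p)$. If it vanishes, the cover does not move, and then neither does
$\sigma$. So the tangent space injects into $H^0(\cE)$. It follows that $Z$ is smooth near
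$(S,\sigma)$, and that this injection is an isomorphism.

Finally, $\Omega_G$ is regular away from $D$. Over $D$, the relative differential $d'\sigma$
of the family vanishes, and this cancels the pole of $\vartheta$. So the family is isopolar.
\EndProof

\section{Examples}\label{sec-examples}

\subsection{Hitchin systems}

{\sc Proof of Corollary \ref{cor-hitchin}:} For $g\geq2$ the spectral parameter is
algebraic, and only the rational type occurs. Put $\lambda=\sigma\,dx$, so that
$\Omega=d\lambda$. Since $\sigma$ is regular on $Y$, the poles of $\lambda$ lie over finitely many
points of $\Sigma$. They are therefore bounded by a divisor $D$.

Let $W$ be a Weyl group, with basic invariants $P_i$ of degrees $d_i$. The $P_i(\lambda_u)$
define a map from $U$ to the Hitchin base $\bigoplus_iH^0(\Sigma,K_\Sigma(D)^{d_i})$. Since
$\sigma$ is dominant, $\lambda_u(S_u)$ is contained in no wall when $u$ is general. For such
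$u$ it is the cameral curve, and $S_u$ is birational to it. Off the walls, the derivatives
of the $P_i(\lambda_u)$ determine $\partial_t\lambda=\iota(t)$. So the map is an immersion at $u$.
\EndProof

Suppose that the cameral curves are smooth, and unramified over $D$. Their restriction to
$D$ is then independent of $u$. The smooth cameral curves with this restriction form an
isopolar family, so $U$ is \'etale over it. In this case we recover the base of a
symplectic leaf of the system of \cite{Hi,Bo,Ma}, with the two-form found in
\cite[\S6]{HM}. In general the cameral curves may be singular; for instance, Proposition
\ref{prop-converse} allows them to have nodes.

On a smooth cameral curve, the fixed points of the reflection in a root $\alpha$ are the
zeroes of $\alpha(\lambda)$. There are $|W|\deg K_\Sigma(D)$ of them. This gives the bound
$\deg K_\Sigma(D)>4$ mentioned in the introduction.

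\subsection{Simply branched covers}

Let $W$ be the Weyl group of a simply laced irreducible root system $\Delta$ of rank at
least two, and $\chi$ its root lattice. Suppose that the covers have $n$ branch points, all
of them reflection points. Each reflection then has $n|W|/|\Delta|$ fixed points, so the
curves are sufficiently ramified if $n>4|\Delta|$. By Theorem \ref{thm-rigidity}, the rank of
the period map of $\Prym\to U$ is at most the number of moving branch points. The system is
therefore mobile if this rank also exceeds $4|\Delta|$. For $\Delta=A_{k-1}$ and
$\Sigma=\PP^1$, the Prym varieties are isogenous to the Jacobians of the covers of degree
$k\geq3$, and $|\Delta|=k(k-1)$.

\subsection{Compact systems}

{\sc Proof of Corollary \ref{cor-compact}:} Holomorphic forms pull back to holomorphic
forms under rational maps of smooth projective varieties. So the hypothesis survives our
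normalization of the zero section, and $\Omega(e)=A_e^*\omega$ is holomorphic on a smooth
projective model of $\bS$. For $e\neq0$ this form is the pull-back of $\vartheta$ by the
dominant map $\sigma_e$. Hence $\vartheta$ is holomorphic on a smooth projective model of the
surface $G$. The only surfaces in the list with $p_g>0$ are the two named.
\EndProof

The hypothesis on $\omega$ holds for the systems which come from Lagrangian fibrations of
projective varieties with symplectic singularities.

\subsection{Double planes}

We close by showing that Theorem \ref{thm-main} fails for rank two systems in general. Let
$T\to\PP^2$ be a K3 double plane of Picard number one, with symplectic form $\omega_T$. Let
$U$ be a small enough Zariski open set of plane curves $\Gamma_u$ of degree $v\geq2$, with
double covers $\tilde\Gamma_u\subset T$. Project from a general point of the plane, and let
$S_u$ be the Galois closure of $\tilde\Gamma_u\to\Gamma_u\to\PP^1$. Its group is the Weyl group
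$W$ of type $B_v$, acting on $\chi=\ZZ^v$.

There are $v$ natural maps $\bS\to T$. The covering involution changes the sign of
$\omega_T$, so the $v$ pull-backs of $\omega_T$ are the components of a closed invariant form
$\Omega$. Its map $\iota$ is the isomorphism between $H^0(\Gamma_u,\cO(v))$ and the space of
anti-invariant one-forms on $\tilde\Gamma_u$. Proposition \ref{prop-dictionary} gives an
algebraic Prym system. It has rank two, and $\Omega$ vanishes on the fibers of the algebraic
map $\bS\to\PP^1$.

The smallest rational Hodge structure containing the first component of $\Omega$ is the
transcendental one of $T$, of rank $21$. If the conclusion of Theorem \ref{thm-main} held,
the proof of Corollary \ref{cor-compact} would show that this component is pulled back from
an elliptic K3 surface or an abelian surface. The rank would then be at most $20$. In this
example the reflections in the long roots have only $|W|/2$ fixed points.

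\end{document}
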